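\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}

\title{\bf Multiplicity and nonexistence of solutions for a forced Hartree equation in bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip=15pt
\maketitle

\begin{abstract}
We consider the nonlocal problem
$$
-\Delta u=\Big(\int_\Omega\frac{u^2(y)}{|x-y|^{\mu}}\,dy\Big)u+h(x)\ \mbox{ in }\Omega,\qquad u\in H_0^1(\Omega),
$$
where $\Omega\subset\R^N$ is bounded and $0<\mu<\min\{N,4\}$. For $h=0$ there are infinitely many solutions. Whether they survive an arbitrary forcing is the Hartree version of the Bahri--Lions problem on perturbation from symmetry. We prove that they do when $N=3$, for every $\mu$, every $\Omega$ and every $h\in L^2(\Omega)$. We also prove that the answer is negative in general: if $N>12+\mu$, there is a bounded domain, with boundary smooth except at one point, in which the problem has no solution at all when $h$ is a large constant.
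\end{abstract}

\section{Introduction}

The Hartree equation
$$
i\frac{\partial\psi}{\partial t}=-\Delta\psi-\big(|x|^{-\mu}*|\psi|^2\big)\psi
$$
is a mean field model for particles that attract each other through the potential $|x|^{-\mu}$. For $N=3$ and $\mu=1$ it is the Schr\"odinger--Newton system, whose stationary form is also known as the Choquard--Pekar equation. We refer to Lieb \cite{Lieb}, Lions \cite{Lions} and Moroz \& Van Schaftingen \cite{MVS} for its origin and its basic theory.

Our subject is the static equation with a source, in a bounded open set $\Omega\subset\R^N$, $N\ge3$:
$$
\left\{\begin{array}{l}
-\Delta u=\phi_uu+h(x)\ \mbox{ in }\Omega,\\
u\in H_0^1(\Omega),
\end{array}\right.
\qquad
\phi_u(x)=\int_\Omega\frac{u^2(y)}{|x-y|^\mu}\,dy .
\eqno{(P)_h}
$$
Here $h\in L^2(\Omega)$, and the exponent is always in the subcritical range
$$
0<\mu<\min\{N,4\}.
$$
We write $E=H_0^1(\Omega)$, $\|u\|^2=\int_\Omega|\nabla u|^2dx$ and $D(u)=\int_\Omega\phi_uu^2dx$. The norm of $L^q(A)$ is $|\cdot|_{q,A}$, and $A$ is omitted when there is no ambiguity. Elements of $E$ are extended by zero. The following facts on the nonlocal term will be used throughout.

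\begin{lemma}\label{basic}
\begin{itemize}
\item[$i)$] $\phi_{tu}=t^2\phi_u$, and $\phi_u\ge({\rm diam}\,\Omega)^{-\mu}|u|_2^2$ in $\Omega$. Hence $D(u)\ge({\rm diam}\,\Omega)^{-\mu}|u|_2^4$.
\item[$ii)$] $D\in C^1(E,\R)$, $D'(u)v=4\int_\Omega\phi_uuv\,dx$, and $D'$ is compact.
\item[$iii)$] If $2\mu<N$, $B$ is a ball of radius $r$ and $f\in L^1(\R^N)$, then
$$
\big|\,|x|^{-\mu}*f\,\big|_{2,B}\le Cr^{N/2-\mu}|f|_1 .
$$
\item[$iv)$] If $N=3$, then $D(u)\le C|u|_4^4$, and $\{\phi_u: u\in E,\ D(u)\le1\}$ is relatively compact in $L^2(\Omega)$.
\end{itemize}
\end{lemma}

\noindent{\bf Proof.} Item $i)$ is clear. Item $ii)$ follows from the Hardy--Littlewood--Sobolev inequality, because $4N/(2N-\mu)<2N/(N-2)$. Item $iii)$ is Minkowski's integral inequality. For $iv)$, let $\mathcal K$ be the operator on $L^2(\Omega)$ with kernel $|x-y|^{-\mu}$. It is compact, being a norm limit of operators with bounded kernels. It is self-adjoint and nonnegative, since $|x|^{-\mu}$ has a positive Fourier transform. Now $D(u)=|\mathcal K^{1/2}u^2|_2^2$ and $\phi_u=\mathcal K^{1/2}(\mathcal K^{1/2}u^2)$, and $\mathcal K^{1/2}$ is compact. \qed

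\medskip

The weak solutions of $(P)_h$ are therefore the critical points of
$$
I(u)=I_0(u)-\ell(u),\qquad I_0(u)=\frac12\|u\|^2-\frac14D(u),\qquad \ell(u)=\int_\Omega hu\,dx .
$$
The functional $I_0$ is even. By the symmetric mountain pass theorem of Ambrosetti \& Rabinowitz \cite{AR}, it has critical values tending to $+\infty$, for every bounded open set $\Omega$. The term $\ell$ has lower order, but it breaks the symmetry.

Whether multiplicity survives such a term is a classical question, studied mostly for the local problem
\begin{equation}\label{local}
-\Delta u=|u|^{p-1}u+h(x),\qquad u\in H_0^1(\Omega),\qquad 1<p<\frac{N+2}{N-2}.
\end{equation}
Infinitely many solutions were found for $p$ in a smaller interval by Bahri \& Berestycki \cite{BB}, Struwe \cite{Struwe} and Rabinowitz \cite{Rab}. Bahri \& Lions \cite{BL} and Tanaka \cite{Tanaka} reached $p<N/(N-2)$. Bahri \cite{Bahri} covered all subcritical $p$ for a generic $h$, and Bolle, Ghoussoub \& Tehrani \cite{BGT} treated nonhomogeneous boundary data. The statement that \eqref{local} has infinitely many solutions for every subcritical $p$ and every $h$ is known as the Bahri--Lions conjecture.

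For the Hartree nonlinearity, the results we know concern positive solutions. In $\R^3$, K\"upper, Zhang \& Xia \cite{KZX} obtained two of them for small sources and none for large ones; see also \cite[Section 4.3]{MVS}. The classical method does not decide whether $(P)_h$ has infinitely many solutions for every $h$ in any dimension $N\geq 3$, and we have not found an answer in the literature. Three difficulties appear.

\medskip

\noindent 1- For a quartic functional, the method of \cite{BB,Struwe,Rab,BL} requires the minimax values $b_k$ of $I_0$ to grow faster than $k^{4/3}$. By Lemma \ref{basic}$\,i)$ and the growth of the Dirichlet eigenvalues, they are at most $Ck^{4/N}$. The requirement thus already fails for $N=3$, as it does for \eqref{local} with $N=p=3$, and it cannot be restored by a better estimate of $b_k$.

\medskip

\noindent 2- A negative answer must exclude all solutions of high energy. They may change sign, and nothing is known about their Morse index or their shape.

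\medskip

\noindent 3- Resonance between $h$ and the operator $-\Delta-\phi_u$ is a natural obstruction. However, $\phi_u$ is itself an unknown, so a solution can avoid a resonance by adjusting its own potential.

\medskip

We prove two theorems. The first one covers the whole subcritical range in the physical dimension, including the Schr\"odinger--Newton case.

\begin{theorem}\label{T1}
Let $N=3$ and $0<\mu<3$. For every bounded open set $\Omega$ and every $h\in L^2(\Omega)$, problem $(P)_h$ has a sequence of solutions $(u_n)$ with $I(u_n)\to+\infty$.
\end{theorem}

The second one shows that the corresponding statement in all dimensions is false.

\begin{theorem}\label{T2}
Let $0<\mu<4$ and $N>12+\mu$. There is a bounded connected open set $\Omega\subset\R^N$, whose boundary is $C^\infty$ except at one point, with the following properties.
\begin{itemize}
\item[$(a)$] There is $H_0>0$ such that $(P)_h$ has no solution if $h\in L^2(\Omega)$ and $h\ge H_0$.
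\item[$(b)$] If $h\in L^2(\Omega)$ and $h\geq H$ for some constant $H>0$, the set of solutions of $(P)_h$ is bounded in $L^2(\Omega)$. If moreover $\mu<2$, it is bounded in $H_0^1(\Omega)$.
\end{itemize}
\end{theorem}

For $N\ge16$, Theorem \ref{T2} applies to every subcritical $\mu$. For $\mu<2$ it says that the unbounded sequence of critical values of $I_0$ is destroyed by every nonzero constant forcing, however small. We leave open the cases $N\geq4$ with $N\le12+\mu$, as well as the case of a boundary that is smooth everywhere when $N\geq4$. Both proofs use the nonlocal term in an essential way, and neither decides the conjecture for \eqref{local}.

The proof of Theorem \ref{T1} rests on the observation that solutions of high energy, after normalization, tend weakly to zero. On them $\ell(u)$ is $o(I_0(u)^{1/4})$, and not just $O(I_0(u)^{1/4})$. This gain can be built into the truncation scheme of Rabinowitz \cite{Rab}, and it removes the first difficulty.

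For Theorem \ref{T2} we take a domain containing many small, nearly closed cavities, which interact essentially through $\phi_u$ alone. Domains of this kind are familiar in spectral theory; see Hempel, Seco \& Simon \cite{HSS}. The radii of the cavities are chosen at random. We show that, whatever the potential generated by a solution of large mass $M=|u|_2^2$, a large number of cavities are almost in resonance with it. Near each of them the solution must hold a definite amount of mass, either to balance the forcing or to detune the cavity. In high dimensions these amounts add up to more than $M$.

\section{The problem $(P)_h$ in dimension three}

In Sections 2, 3 and 4 we assume that $N=3$.

\begin{lemma}\label{weak}
Let $(\theta_n)$ be bounded, and let $u_n\in E$ satisfy $I_0'(u_n)=\theta_n\ell$ and $D(u_n)\to\infty$. Then
$$
v_n=D(u_n)^{-1/4}u_n\rightharpoonup0\quad\mbox{in }L^2(\Omega).
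$$
\end{lemma}

\noindent{\bf Proof.} We have $D(v_n)=1$. By Lemma \ref{basic}$\,i)$ and $iv)$, every subsequence has a further subsequence along which $v_n\rightharpoonup v$ and $\phi_{v_n}\to\Phi$ in $L^2(\Omega)$. For $\psi\in C_c^\infty(\Omega)$, the equation gives
$$
\int_\Omega\phi_{v_n}v_n\psi\,dx=-D(u_n)^{-1/2}\int_\Omega v_n\Delta\psi\,dx-\theta_nD(u_n)^{-3/4}\ell(\psi)\to0 .
$$
Hence $\Phi v=0$ a.e. in $\Omega$. On the other hand, Lemma \ref{basic}$\,i)$ and the weak lower semicontinuity of the norm give $\Phi\ge({\rm diam}\,\Omega)^{-\mu}|v|_2^2$ a.e. in $\Omega$. Therefore $v=0$. \qed

\begin{corollary}\label{small}
For every $\ve>0$ there is $c_\ve>0$ such that
$$
|\ell(u)|\le\ve I_0(u)^{1/4}
$$
whenever $I_0(u)\ge c_\ve$ and $I_0'(u)=\theta\ell$ for some $\theta\in[0,2]$.
\end{corollary}

\noindent{\bf Proof.} Testing the equation with $u$, we find $I_0(u)=\frac14D(u)+\frac\theta2\ell(u)$. Moreover $|\ell(u)|\le CD(u)^{1/4}$ by Lemma \ref{basic}$\,i)$. Along any sequence of such functions with $I_0(u_n)\to+\infty$, we thus have $D(u_n)\to\infty$ and $I_0(u_n)/D(u_n)\to1/4$. Lemma \ref{weak} gives $\ell(u_n)=o(D(u_n)^{1/4})$, and the result follows. \qed

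\section{An auxiliary functional}

Fix $\ve\in(0,1)$. Let $\eta\in C^\infty(\R)$ be odd, nondecreasing and concave on $[0,\infty)$, with $\eta(s)=s$ for $|s|\le1$ and $|\eta|\le2$. Then $0\le\eta'\le1$ and $|\eta(s)-s\eta'(s)|\le2$. Set
$$
\omega(t)=\ve(1+t^2)^{1/8},\qquad s(u)=\frac{\ell(u)}{\omega(I_0(u))},\qquad J(u)=I_0(u)-\omega(I_0(u))\,\eta(s(u)).
$$
Since $|\omega'|\le1/4$, the functions $t\mapsto t\pm2\omega(t)$ are increasing bijections of $\R$. We have $J\in C^1(E,\R)$ and
\begin{equation}\label{close}
I_0(u)-2\omega(I_0(u))\le J(u)\le I_0(u)+2\omega(I_0(u)).
\end{equation}
Differentiating,
\begin{equation}\label{der}
J'(u)=A(u)I_0'(u)-\eta'(s(u))\,\ell,
\end{equation}
where
$$
A(u)=1-\omega'(I_0(u))\big[\eta(s(u))-s(u)\eta'(s(u))\big]\in\Big[\frac12,\frac32\Big].
$$

\begin{proposition}\label{PS}
The functional $J$ satisfies the $(PS)$ condition.
\end{proposition}

\noindent{\bf Proof.} Let $J(u_n)$ be bounded and $J'(u_n)\to0$. By \eqref{close} and \eqref{der}, $I_0(u_n)$ is bounded and $I_0'(u_n)-\theta_n\ell\to0$ for some $\theta_n\in[0,2]$. Hence
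$$
\frac14\|u_n\|^2=I_0(u_n)-\frac14I_0'(u_n)u_n\le C+C\|u_n\|,
$$
so $(u_n)$ is bounded. Since $D'$ is compact, a subsequence converges in $E$. \qed

\begin{proposition}\label{same}
There is $c'_\ve$ such that every critical point $u$ of $J$ with $J(u)\ge c'_\ve$ solves $(P)_h$ and satisfies $I(u)=J(u)$.
\end{proposition}

\noindent{\bf Proof.} Take $c'_\ve=c_\ve+2\omega(c_\ve)$. By \eqref{close}, $I_0(u)\ge c_\ve$, and by \eqref{der}, $I_0'(u)=\theta\ell$ with $\theta\in[0,2]$. Corollary \ref{small} gives $|s(u)|<1$. Thus $J=I$ in a neighborhood of $u$. \qed

\section{The minimax values of $I_0$}

Let $E_1\subset E_2\subset\cdots$ be subspaces of $E$ with $\dim E_k=k$. Define
$$
\Gamma_k=\big\{\gamma\in C(E_k,E):\ \gamma\mbox{ is odd and }\gamma(u)=u\mbox{ for }\|u\|\mbox{ large}\big\}
$$
and
$$
b_k=\inf_{\gamma\in\Gamma_k}\sup_{u\in E_k}I_0(\gamma(u)).
$$
By Lemma \ref{basic}$\,i)$, $I_0(u)\to-\infty$ as $\|u\|\to\infty$ in $E_k$. Hence $b_k$ is finite, and by restriction $b_k\le b_{k+1}$. These numbers do not depend on $\ve$.

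The lower bound for $b_k$ that we need is the one found in \cite{BL,Tanaka} for the cubic local problem by means of Morse indices. We give a direct proof, valid in any bounded open set, using the thresholding of Haar coefficients from nonlinear approximation theory (compare \cite{DKLT}).

\begin{lemma}\label{haar}
There is $C>0$ with the following property. For each $k\ge6$ there is an odd continuous map $T:\{v\in E:\|v\|=1\}\to\R^{k-1}$ such that $|v|_4\le Ck^{-1/3}$ whenever $T(v)=0$.
\end{lemma}

\noindent{\bf Proof.} Let $Q_0\supset\Omega$ be a cube. Each dyadic subcube of $Q_0$ carries seven Haar functions, which take the values $\pm1$ on it and vanish elsewhere. Let $A_i$ index those of generation $i\ge0$, so that $\#A_i=7\cdot8^i$. For $\|v\|=1$, write
$$
v=a_*+\sum_{i\ge0}v_i,\qquad v_i=\sum_{\alpha\in A_i}a_\alpha H_\alpha,
$$
where $a_*$ is the mean of $v$ on $Q_0$. The Poincar\'e inequality on the cubes of generation $i$ gives
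\begin{equation}\label{poinc}
|v_i|_2^2\le C4^{-i},\qquad\sum_{\alpha\in A_i}a_\alpha^2\le C_02^i .
\end{equation}
Let $m\ge0$ be the largest integer with $5\cdot8^m\le k-1$. To $a_*$, and to the coefficients of generation $i<m$, we assign the threshold $0$. There are $8^m$ of them. To those of generation $i\ge m$ we assign the threshold $\tau_i>0$ given by
$$
\tau_i^2=C_0\,2^i\,8^{-m}\,2^{(i-m)/2}.
$$
By \eqref{poinc}, at most $8^m2^{-(i-m)/2}$ coefficients of generation $i\geq m$ exceed $\tau_i$ in modulus. In particular none does if $i>7m$, and altogether at most $5\cdot8^m\le k-1$ coefficients exceed their threshold.

For $a_*$ and for each of the finitely many coefficients of generation at most $7m$, put $s_\alpha(v)={\rm sgn}(a_\alpha)(|a_\alpha|-\tau)^+$, where $\tau$ is its threshold. Choose distinct positive numbers $t_\alpha$, and define
$$
T(v)=\Big(\sum_\alpha s_\alpha(v)\,t_\alpha^{\,l}\Big)_{l=0,\dots,k-2}.
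$$
This map is odd and continuous. If $T(v)=0$, then every $s_\alpha(v)$ vanishes, because at most $k-1$ of them are nonzero and Vandermonde matrices are invertible. Hence $a_*=0$, $v_i=0$ for $i<m$, and $|v_i|_\infty\le7\tau_i$ for $i\ge m$. It follows that
$$
|v_i|_4^4\le|v_i|_\infty^2|v_i|_2^2\le C\,16^{-m}2^{-(i-m)/2}\qquad(i\geq m).
$$
Summing the fourth roots, $|v|_4\le C2^{-m}\le Ck^{-1/3}$. \qed

\begin{proposition}\label{lower}
There is $c>0$ such that $b_k\ge ck^{4/3}$ for all $k\ge6$.
\end{proposition}

\noindent{\bf Proof.} Let $\gamma\in\Gamma_k$ and $R>0$. The set $O=\{u\in E_k:\|\gamma(u)\|<R\}$ is a bounded, open, symmetric neighborhood of $0$, and $\|\gamma\|=R$ on $\partial O$. By Borsuk's theorem, $T(\gamma(u)/R)=0$ for some $u\in\partial O$. Lemma \ref{basic}$\,iv)$ and Lemma \ref{haar} give
$$
I_0(\gamma(u))\ge\frac12R^2-CR^4k^{-4/3}.
$$
We conclude by taking $R^2=k^{4/3}/(4C)$. \qed

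\begin{proposition}\label{gap}
If the critical values of $I$ are bounded from above, then $b_k=o(k^{4/3})$.
\end{proposition}

\noindent{\bf Proof.} Fix $\ve\in(0,1)$. By Proposition \ref{same}, the critical values of $J$ are bounded from above. Since $b_k\to\infty$, for $k$ large $J$ has no critical value in $[d_k,\infty)$, where
$$
d_k=b_k+1+2\omega(b_k+1).
$$
Choose $\gamma\in\Gamma_k$ with $I_0\circ\gamma\le b_k+1$. By \eqref{close}, $J\circ\gamma\le d_k$ on $E_k$. Take $e\in E_{k+1}\setminus E_k$, and extend $\gamma$ to the half-space $E^+=E_k+[0,\infty)e$ by
$$
\gamma(u+te)=u+te+(1-t)^+(\gamma(u)-u).
$$
The extension is the identity outside a bounded set, so $J\circ\gamma$ is bounded from above on $E^+$. By Proposition \ref{PS} and the deformation lemma, there is a continuous map $\Theta:E\to E$ which is the identity on $\{J\le d_k\}$ and satisfies $J\circ\Theta\circ\gamma\le d_k+1$ on $E^+$.

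The map $\Theta\circ\gamma$ agrees with $\gamma$ on $E_k$, and it is the identity outside a bounded subset of $E^+$. Its odd extension therefore belongs to $\Gamma_{k+1}$. Since $I_0$ is even, \eqref{close} gives $b_{k+1}-2\omega(b_{k+1})\le d_k+1$. Hence, for $k$ large,
$$
b_{k+1}-b_k\le2+2\omega(b_k+1)+2\omega(b_{k+1})\le5\ve\,b_{k+1}^{1/4},
$$
and so
$$
b_{k+1}^{3/4}-b_k^{3/4}\le\frac{b_{k+1}-b_k}{b_{k+1}^{1/4}}\le5\ve .
$$
Thus $\limsup_k b_k^{3/4}/k\le5\ve$, and $\ve$ is arbitrary. \qed

\section{A domain with many resonant cavities}

In Sections 5 and 6 we assume that $0<\mu<4$ and $N>12+\mu$. Put
$$
\beta=\frac{N-\mu}{3}>4,
$$
and fix $\delta>0$ and an integer $d$ such that
\begin{equation}\label{delta}
\beta-(4N+7)\delta>4,\qquad(d+1)\delta>2+4\delta+\beta .
\end{equation}
Let $\nu=(2+\beta+7\delta)/N$. From \eqref{delta} and $N>3\beta$ we obtain
\begin{equation}\label{nu}
\nu>4\delta,\qquad N(1-\nu-2\delta)=N-2-\beta-(2N+7)\delta>2 .
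\end{equation}
To each integer $n$ we associate the numbers
\begin{equation}\label{scales}
\kappa=\kappa_n=2^{n/\delta},\qquad g=\kappa^{-\beta},\qquad\sigma=\kappa^{\nu-1},\qquad\rho=\kappa^\delta\sigma .
\end{equation}
For $n$ large, $\kappa^{-1}\ll\sigma\ll\rho\ll2^{-n}$. The cavities of generation $n$ will act on the solutions whose mass is of order $\kappa^2$, and $g$ will be the accuracy of the resonance.

The letters $c$ and $C$ denote positive constants depending only on $N$ and $\mu$. We consider only $n\ge n_0$, where $n_0=n_0(N,\mu)$ is large enough for the finitely many requirements made in Sections 5 and 6.

\subsection{Technical lemmas}

Let $j^2$, with $j>0$, be the first Dirichlet eigenvalue of $-\Delta$ in the unit ball. For a ball $B$ of radius $r$ and a bounded function $P$, let $\Lambda(P,B)$ be the first Dirichlet eigenvalue of $-\Delta-P$ in $B$. The Rayleigh quotient shows that
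\begin{equation}\label{eig}
\frac{j^2}{r^2}-\sup_BP\le\Lambda(P,B)\le\frac{j^2}{r^2}-\inf_BP,\qquad|\Lambda(P,B)-\Lambda(\tilde P,B)|\le\sup_B|P-\tilde P| .
\end{equation}
For a closed cube $Z$ of side $\sigma$, let $\mathcal P(Z)$ be the set of polynomials $P$ of degree at most $d$ such that
$$
\kappa^2/4\le P\le\kappa^{2+4\delta}\quad\mbox{in }Z .
$$
All norms on the polynomials of degree at most $d$ are equivalent. After scaling, this gives
\begin{equation}\label{markov}
|\nabla P|\le C\kappa^{2+4\delta}/\sigma\quad\mbox{in }Z,\qquad\forall P\in\mathcal P(Z).
\end{equation}

The next lemma provides one family of balls that resonates with all these potentials.

\begin{lemma}\label{random}
There is a finite family $\mathcal F(Z)$ of open balls, with radii in
$$
\mathcal I=[\,j\kappa^{-1-2\delta},\,3j\kappa^{-1}],
$$
such that:
\begin{itemize}
\item[$(i)$] the concentric balls of twice the radius are pairwise disjoint and contained in $Z$;
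\item[$(ii)$] for every $P\in\mathcal P(Z)$ there is $B\in\mathcal F(Z)$ with $|\Lambda(P,B)|\le2g$.
\end{itemize}
\end{lemma}

\noindent{\bf Proof.} The cube $Z$ contains
$$
L\ge c(\sigma\kappa)^N=c\kappa^{2+\beta+7\delta}
$$
disjoint open cubes of side $13j/\kappa$. Let $x_1,\dots,x_L$ be their centers. We choose $r_1,\dots,r_L$ independently and uniformly in $\mathcal I$, and consider the balls $B_{r_i}(x_i)$. Property $(i)$ always holds.

Fix $P\in\mathcal P(Z)$ and a center $x_i$, and set $f(r)=r^2\Lambda(P,B_r(x_i))$ for $r\in\mathcal I$. This is the first Dirichlet eigenvalue of $-\Delta-r^2P(x_i+r\,\cdot)$ in the unit ball. By \eqref{eig}, \eqref{markov} and $r\le\sigma$,
$$
|f(r)-f(r')|\le C\kappa^{2+4\delta}\,r\,(r-r')\qquad\mbox{for }r'\le r\mbox{ in }\mathcal I .
$$
Moreover, \eqref{eig} gives $f(j\kappa^{-1-2\delta})\ge0\ge f(2j\kappa^{-1})$. So $f(r_*)=0$ for some $r_*$ between these two radii. For $r\in\mathcal I$ with $r\ge r_*$, it follows that
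$$
|\Lambda(P,B_r(x_i))|\le C\kappa^{2+4\delta}\,\frac{r-r_*}{r}\le C\kappa^{3+6\delta}(r-r_*).
$$
Hence $|\Lambda(P,B_r(x_i))|\le g$ for all $r$ in a subinterval of $\mathcal I$ of length $cg\kappa^{-3-6\delta}$. The probability that $r_i$ falls in this subinterval is at least $cg\kappa^{-2-6\delta}$. By independence,
$$
\mathbb P\big(|\Lambda(P,B_{r_i}(x_i))|>g\mbox{ for all }i\big)\le\exp(-cLg\kappa^{-2-6\delta})\le\exp(-c\kappa^\delta).
$$

With the norm of $L^\infty(Z)$, the set $\mathcal P(Z)$ lies in a ball of radius $\kappa^{2+4\delta}$ in a space of dimension $\binom{N+d}{d}$. It therefore contains a $g$-net with at most $\kappa^C$ elements. For $n\ge n_0$ we have $\kappa^C\exp(-c\kappa^\delta)<1$. Thus the radii can be chosen so that each element $\tilde P$ of the net satisfies $|\Lambda(\tilde P,B)|\le g$ for some ball $B$ of the family. The last inequality in \eqref{eig} now gives $(ii)$. \qed

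\medskip

The balls will communicate with the rest of the domain through a small opening. We therefore need an approximate eigenfunction that vanishes near it.

\begin{lemma}\label{test}
Let $P\in\mathcal P(Z)$, and let $B\in\mathcal F(Z)$ have radius $r$ and satisfy $|\Lambda(P,B)|\le2g$. For each $y\in\partial B$ there is $\psi\in C^\infty(\overline B)$, vanishing on $\partial B$ and in $\overline B\cap B_{r^N}(y)$, such that
$$
0\le\psi\le1,\qquad\int_B\psi\,dx\ge cr^N,\qquad|\Delta\psi+P\psi|_{2,B}\le Cg\,r^{N/2}.
$$
\end{lemma}

\noindent{\bf Proof.} Write $\Lambda=\Lambda(P,B)$, and let $\varphi$ be the positive eigenfunction with maximum $1$, so that $-\Delta\varphi=(P+\Lambda)\varphi$. By \eqref{markov} and \eqref{nu},
$$
r^2\mathop{\rm osc}_BP\le C\kappa^{4\delta-\nu}\le1 .
$$
Then \eqref{eig} gives $|r^2(P+\Lambda)-j^2|\le1$ in $B$, and so $|\Delta\varphi|\le Cr^{-2}$. The gradient estimate for the Dirichlet problem in a ball yields $|\nabla\varphi|\le C/r$. Consequently
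$$
\int_B\varphi\,dx\ge cr^N\qquad\mbox{and}\qquad\varphi(x)\le C|x-y|/r .
$$

Put $s=r^N$. Let $0\le\chi\le1$ be smooth, equal to $0$ in $B_s(y)$ and to $1$ outside $B_{2s}(y)$, with $|\nabla\chi|\le C/s$ and $|\Delta\chi|\le C/s^2$. Set $\psi=\chi\varphi$. The first two properties hold because $s\ll r$. Finally,
$$
\Delta\psi+P\psi=-\Lambda\psi+2\nabla\chi\cdot\nabla\varphi+\varphi\Delta\chi .
$$
The first term has $L^2$ norm at most $Cgr^{N/2}$. The other two are supported in $\overline{B_{2s}(y)}$ and bounded by $C/(rs)$. Their $L^2$ norm is at most
$$
Cs^{N/2-1}r^{-1}\le Cr^Nr^{N/2}\le Cgr^{N/2},
$$
where we used $N\ge13$ and $r^N\le C\kappa^{-N}\le Cg$. \qed

\subsection{Definition of the domain}

For $n\ge n_0$, consider the pairwise disjoint cubes
$$
U_n=(2^{-n},2^{1-n})\times(0,2^{-n})^{N-1},
$$
whose closures lie in $B_{1/2}(0)$. In $U_n$ we choose
$$
T_n=\lfloor2^{-n}/\rho\rfloor^N
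$$
disjoint open cubes of side $\rho$, which we call the \emph{cells of generation $n$}. By \eqref{scales} and \eqref{nu},
\begin{equation}\label{cells}
T_n\ge c\kappa^{N-2-\beta-(2N+7)\delta},\qquad T_n/\kappa^2\to\infty .
\end{equation}
For a cell $Q$ with center $z_Q$, let $Z_Q$ be the closed cube with center $z_Q$ and side $\sigma$. Let $\mathcal F$ be the union of the families $\mathcal F(Z_Q)$, over all the cells of all generations.

For each $B=B_r(x)\in\mathcal F$ we fix a point $y_B\in\partial B$. We then choose a compact set $O_B$ with smooth boundary, shaped as a spherical shell pierced by a narrow hole at $y_B$. Precisely, we require that
$$
\partial B\setminus B_{r^N}(y_B)\subset O_B\subset B_{3r/2}(x)\setminus B
$$
and that $B_{2r}(x)\setminus O_B$ be connected. Define
$$
\Omega=B_{1/2}(0)\setminus\Big(\{0\}\cup\bigcup_{B\in\mathcal F}O_B\Big).
$$
The sets $O_B$ are disjoint and accumulate only at the origin. Hence $\Omega$ is open and $\partial\Omega\setminus\{0\}$ is smooth. A path in $B_{1/2}(0)\setminus\{0\}$ meets only finitely many of the sets $O_B$ and can be diverted around them, so $\Omega$ is connected. Below we use only that $\Omega\subset B_{1/2}(0)$ and that
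\begin{equation}\label{room}
B\subset\Omega,\qquad\partial B\cap\Omega\subset B_{r^N}(y_B),\qquad\forall B\in\mathcal F,
\end{equation}
where $r$ is the radius of $B$.

\section{The boundedness of the mass}

In this section $\Omega$ is the domain just constructed.

\begin{proposition}\label{mass}
For each $H>0$ there is $M_H>0$ such that
$$
|u|_2^2\le M_H
$$
for every $h\in L^2(\Omega)$ with $h\ge H$ and every solution $u$ of $(P)_h$.
\end{proposition}

\noindent{\bf Proof.} Let $M=|u|_2^2$. We may assume that $M\ge\kappa_{n_0}^2$. Choose $n\ge n_0$ such that
\begin{equation}\label{choice}
\kappa^2\le M<4^{1/\delta}\kappa^2,\qquad\kappa=\kappa_n .
\end{equation}
It suffices to bound $\kappa$ in terms of $H$. For each cell $Q$ of generation $n$, set
$$
m_Q=\int_Qu^2dx,\qquad\phi_Q^{\rm in}(x)=\int_Q\frac{u^2(y)}{|x-y|^\mu}\,dy,\qquad\phi_Q^{\rm out}(x)=\int_{\Omega\setminus Q}\frac{u^2(y)}{|x-y|^\mu}\,dy .
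$$

\medskip

\noindent{\bf Step 1.} {\it At least $T_n/4$ cells satisfy}
\begin{equation}\label{good}
m_Q\le1\qquad\mbox{and}\qquad\phi_Q^{\rm out}(z_Q)\le C\kappa^{2+\mu\delta}.
\end{equation}

If $y\notin Q$, then $|z_Q-y|\ge\rho/2$, and so $|x-y|\le(1+\sqrt N)|z_Q-y|$ for all $x\in Q$. Hence, for every $y$,
$$
\sum_{Q\not\ni y}|z_Q-y|^{-\mu}\le C\rho^{-N}\int_{U_n}|x-y|^{-\mu}dx\le C\rho^{-N}2^{-n(N-\mu)}\le CT_n\kappa^{\mu\delta}.
$$
Integrating against $u^2(y)\,dy$, we get
$$
\sum_Q\phi_Q^{\rm out}(z_Q)\le CT_n\kappa^{2+\mu\delta}.
$$
Thus at least $T_n/2$ cells satisfy the second inequality in \eqref{good}. At most $M$ cells have $m_Q>1$, and $M\le T_n/4$ by \eqref{cells} and \eqref{choice}. This proves Step 1.

\medskip

\noindent{\bf Step 2.} {\it If $Q$ satisfies \eqref{good}, there is $P\in\mathcal P(Z_Q)$ with $|\phi_Q^{\rm out}-P|\le g$ in $Z_Q$.}

\medskip

Since $\sigma\ll\rho$, for $x\in Z_Q$ and $y\notin Q$ we have $|x-y|\ge\frac12|z_Q-y|\ge\rho/4$. Differentiating under the integral sign,
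$$
|\partial^\alpha\phi_Q^{\rm out}(x)|\le C\rho^{-|\alpha|}\phi_Q^{\rm out}(z_Q)\le C\rho^{-|\alpha|}\kappa^{2+\mu\delta},\qquad x\in Z_Q,\ |\alpha|\le d+1 .
$$
Let $P$ be the Taylor polynomial of degree $d$ of $\phi_Q^{\rm out}$ at $z_Q$. By \eqref{delta},
$$
|\phi_Q^{\rm out}-P|\le C\kappa^{2+\mu\delta}(\sigma/\rho)^{d+1}=C\kappa^{2+\mu\delta-(d+1)\delta}\le g\quad\mbox{in }Z_Q .
$$
Both $Z_Q$ and $\Omega$ lie in a ball of diameter $1$. Therefore
$$
\kappa^2-1\le M-m_Q\le\phi_Q^{\rm out}\le C\kappa^{2+\mu\delta}\quad\mbox{in }Z_Q .
$$
As $\mu<4$, we conclude that $P\in\mathcal P(Z_Q)$.

\medskip

\noindent{\bf Step 3.} {\it If $Q$ satisfies \eqref{good}, then}
\begin{equation}\label{each}
m_Q\ge c\min\{H^2,H^{2/3}\}\,\kappa^{2\beta-N-2N\delta}.
\end{equation}

Let $P$ be given by Step 2. By Lemma \ref{random}, there is $B\in\mathcal F(Z_Q)$ with $|\Lambda(P,B)|\le2g$. Let $r$ be its radius, and let $\psi$ be given by Lemma \ref{test} with $y=y_B$. Then $\psi\in H_0^1(B)\subset E$. We claim that
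\begin{equation}\label{green}
\int_B\nabla v\cdot\nabla\psi\,dx=-\int_Bv\Delta\psi\,dx,\qquad\forall v\in E .
\end{equation}
If $v\in C_c^\infty(\Omega)$, the boundary term in Green's formula vanishes, because by \eqref{room} at each point of $\partial B$ either $v=0$ or $\nabla\psi=0$. The general case follows by density.

Testing $(P)_h$ with $\psi$ and using \eqref{green}, we obtain
$$
\int_Bh\psi\,dx=-\int_Bu(\Delta\psi+P\psi)\,dx-\int_B(\phi_Q^{\rm out}-P)u\psi\,dx-\int_B\phi_Q^{\rm in}u\psi\,dx .
$$
The left side is at least $cHr^N$. On the right side we use $|u|_{2,B}\le m_Q^{1/2}$, Lemma \ref{test}, Step 2 and Lemma \ref{basic}$\,iii)$. This gives
$$
cHr^N\le Cm_Q^{1/2}\big(g\,r^{N/2}+m_Q\,r^{N/2-\mu}\big).
$$
Hence
$$
\mbox{either}\quad m_Q\ge cH^2r^Ng^{-2},\qquad\mbox{or}\quad m_Q\ge cH^{2/3}r^{(N+2\mu)/3}.
$$
Now $r\ge j\kappa^{-1-2\delta}$, $g=\kappa^{-\beta}$ and $(N+2\mu)/3=N-2\beta$. In both cases \eqref{each} follows.

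\medskip

\noindent{\bf Step 4.} {\it Conclusion.}

\medskip

The cells are disjoint. Adding \eqref{each} over the cells found in Step 1, and using \eqref{cells} and \eqref{choice}, we get
$$
4^{1/\delta}\kappa^2>M\ge c\min\{H^2,H^{2/3}\}\,\kappa^{\beta-2-(4N+7)\delta}.
$$
By \eqref{delta}, the last exponent is larger than $2$. So $\kappa$ is bounded by a constant depending only on $N$, $\mu$ and $H$. \qed

\section{Proof of the main theorems}

\noindent{\bf Proof of Theorem \ref{T1}.} If the critical values of $I$ were bounded from above, Proposition \ref{gap} would give $b_k=o(k^{4/3})$. This contradicts Proposition \ref{lower}. \qed

\bigskip

\noindent{\bf Proof of Theorem \ref{T2}.} Let $\Omega$ be the domain of Section 5.

\medskip

$(a)$ Fix $\psi_0\in C_c^\infty(\Omega)$ with $\psi_0\ge0$ and $\int_\Omega\psi_0\,dx=1$. Suppose that $h\ge H\ge1$ and that $u$ solves $(P)_h$. Proposition \ref{mass}, applied with the lower bound $1$, gives $|u|_2^2\le M_1$. By Lemma \ref{basic}$\,iii)$, $|\phi_u|_{2,\Omega}\le CM_1$. Testing the equation with $\psi_0$,
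$$
H\le\int_\Omega h\psi_0\,dx=-\int_\Omega u\Delta\psi_0\,dx-\int_\Omega\phi_uu\psi_0\,dx\le|\Delta\psi_0|_2M_1^{1/2}+C|\psi_0|_\infty M_1^{3/2}.
$$
The right side does not depend on $h$ or $u$. Any $H_0\geq1$ larger than it has the required property.

\medskip

$(b)$ The bound in $L^2(\Omega)$ is Proposition \ref{mass}. Assume that $\mu<2$, and let $u$ be a solution. The inequalities of H\"older and Hardy give, for every $x$,
$$
\phi_u(x)\le\Big(\int_\Omega\frac{u^2(y)}{|x-y|^2}\,dy\Big)^{\mu/2}|u|_2^{2-\mu}\le C\|u\|^\mu|u|_2^{2-\mu}.
$$
Testing the equation with $u$, we find
$$
\|u\|^2=D(u)+\ell(u)\le CM_H^{2-\mu/2}\|u\|^\mu+|h|_2M_H^{1/2}.
$$
Since $\mu<2$, this bounds $\|u\|$ independently of the solution. \qed

\end{document}
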